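# The minimal slope conjecture without the J-equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fu's theorem, conjectured by Datar, Mete and Song, that a pair of Kähler classes is semistable exactly when its minimal slope equals its slope. The proof uses no existence theorem for the J-equation, no envelopes and no non-pluripolar products. Its main step combines the Calabi–Yau theorem with the convexity of matrix inversion.

## 1. Introduction

For $(1,1)$-classes $L,b$ on a compact Kähler $m$-fold with $L^m>0$, put
$$\mu(L,b)=m\,\frac{L^{m-1}\cdot b}{L^m}.$$
Let $\alpha,\beta$ be Kähler classes on a compact connected Kähler $n$-fold $X$, and let $\mu=\mu(\alpha,\beta)$. The pair is *semistable* if
$$\mu_Z:=m\,\frac{\alpha^{m-1}\cdot\beta\cdot Z}{\alpha^m\cdot Z}\le\mu$$
for every irreducible analytic $Z\subset X$ of dimension $1\le m<n$.

A *test class* is a big and nef class $L=\pi^*\alpha-[D]$, where $\pi:Y\to X$ is a modification from a compact Kähler manifold and $D$ is an effective $\mathbb R$-divisor. The *minimal slope* $\zeta_{\min}$ is the infimum of $\mu(L,\pi^*\beta)$ over all test classes. Taking $L=\alpha$ gives $\zeta_{\min}\le\mu$.

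**Theorem.**

1. *If $(\alpha,\beta)$ is semistable, then $nL^{n-1}\cdot\pi^*\beta\ge\mu L^n$ for every test class. Hence $\zeta_{\min}=\mu$.*
2. *If $(\alpha,\beta)$ is not semistable, then $\zeta_{\min}<\mu$.*

### Previous results

Datar, Mete and Song [DMS] conjectured the theorem. They proved it for surfaces, and proved (2) for polarized projective manifolds. Fu [F] proved it in general. His is the only general proof I know, though I could not search the literature.

Fu's proof of (1) rests on three results:

- the numerical criterion for solving the J-equation, due to G. Chen [C], Datar–Pingali and Song [So];
- non-pluripolar products in big classes [BEGZ];
- McCleerey's $C^{1,1}$ regularity of envelopes with prescribed singularities [M].

His proof of (2) uses singular Kähler spaces and the Demailly–Păun bigness criterion.

### What is new

The proof below uses none of these results and none of Fu's lemmas. Its only deep inputs are the classical theorems of Yau, Siu and Hironaka, all of which already underlie the results Fu quotes. It also proves (1) for every big and nef $L$ such that $\pi^*\alpha-L$ is merely pseudoeffective.

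The idea is as follows. A slope is the average of a trace $\operatorname{tr}_\eta\chi$ against the volume form of $\eta$. By Yau's theorem that volume form is arbitrary. Since the trace is convex in $\eta$, Hahn–Banach turns this average into a pointwise bound, up to an error small in $\mathrm L^1$ (Lemma 1). A test class of slope less than $\mu$ therefore gives a singular metric in $\alpha$ with trace less than $\mu$. The same argument on subvarieties removes the singularities. This is impossible, because a smooth metric in $\alpha$ has average trace $\mu$.

### Borrowed ideas

Combining Hahn–Banach duality with Yau's theorem is inspired by work of Lamari, Chiose and Popovici [P]. The induction over subvarieties follows Demailly–Păun [DP] and Chen [C]. The gluing is Richberg's method as developed by Błocki–Kołodziej [BK] and Chen. Lemma 1 replaces the continuity method and mass concentration in Chen's scheme. Perturbing $\beta$ towards $\alpha$, and blowing up a destabilizing subvariety for (2), are as in [F].

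## 2. Standard tools

Write $dd^c=i\partial\bar\partial$. A class is *pseudoeffective* if it contains a closed positive current, and *big* if it is the sum of a Kähler class and a pseudoeffective class. A *quasi-psh* function is locally the sum of a plurisubharmonic (psh) function and a smooth one. Lelong numbers $\nu(\psi,x)$ are normalized by $\nu(\log|z|,0)=1$. Throughout, $M$ is a compact connected Kähler manifold of dimension $m\ge1$.

**Yau [Y].** If $\gamma$ is a Kähler class on $M$, every smooth positive volume form of mass $\gamma^m$ equals $\eta^m$ for a Kähler form $\eta\in\gamma$.

**Siu [Si].** If $\psi\not\equiv-\infty$ is quasi-psh on $M$ and $\varepsilon>0$, then $\{\nu(\psi,\cdot)\ge\varepsilon\}$ is a proper analytic subset.

**Hironaka (see [BM]).** The strict transform of an irreducible analytic $Z\subsetneq X$ becomes smooth after finitely many blow-ups with smooth centres lying over $Z_{\rm sing}$.

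Under each such blow-up, the pull-back of a Kähler class minus a small positive multiple of the exceptional divisor is Kähler. Thus the resulting resolution $p:\widetilde Z\to Z$ is Kähler, and $p^*\alpha$ is big and nef.

We also use three elementary facts.

- **(P1)** For psh $h$, both the maximum of $h$ on $\overline B(x,r)$ and its radial mollification at $x$ at scale $r$ are convex in $\log r$. The latter, divided by $\log r$, tends to $\nu(h,x)$ as $r\to0$ [D, Chapters I and III].
- **(P2)** For analytic $E\subsetneq M$, there is a quasi-psh $\phi$ with $\nu(\phi,\cdot)\ge1$ on $E$. It is built from local equations of $E$ by a partition of unity [DP, Lemma 2.1].
- **(P3)** For $\delta>0$ there is a regularized maximum $\max_\delta$ of finitely many real numbers. It is smooth, symmetric, convex and nondecreasing, and commutes with adding a common constant. An argument smaller than another by more than $\delta$ may be omitted, and $\max_\delta(t)=t$ [D, I.5.18].

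### Traces

For Hermitian forms $\eta>0$ and $\chi\ge0$ in dimension $m$, write
$$\operatorname{tr}_\eta\chi=\operatorname{tr}(\eta^{-1}\chi)=m\,\frac{\eta^{m-1}\wedge\chi}{\eta^m}.$$

- **(T1)** The trace is convex and nonincreasing in $\eta$, because matrix inversion is.
- **(T2)** It does not increase when both forms are restricted to a subspace, as one sees by extending an $\eta$-orthonormal basis.
- **(T3)** Let $q\ge0$ have kernel $P$, and let $\eta$ be any Hermitian form with $\eta|_P>0$. Then $\eta+Aq>0$ for large $A$, and $\operatorname{tr}_{\eta+Aq}\chi\to\operatorname{tr}_{\eta|_P}(\chi|_P)$ as $A\to\infty$. Indeed, $\eta+Aq$ is block diagonal with respect to $P$ and its $\eta$-orthogonal complement, and $q>0$ on that complement.

Fix $c>0$ and real $(1,1)$-forms $\theta$ and $\chi\ge0$. Call a smooth function $u$ **good** for $(\theta,\chi)$ at a point if, at that point,
$$\theta+dd^cu>0\qquad\text{and}\qquad\operatorname{tr}_{\theta+dd^cu}\chi<c.$$
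This is an open condition. If the $u_i$ are good, so is $u=\max_\delta(u_i)$. This follows from (T1), since $\theta+dd^cu$ dominates a convex combination of the forms $\theta+dd^cu_i$.

## 3. From a slope to a trace bound

**Lemma 1.** *Let $\gamma$ be a Kähler class and $\chi$ a Kähler form on $M$, and put $\lambda=\mu(\gamma,[\chi])$. There are Kähler forms $\eta_k\in\gamma$ and functions $g_k\ge\operatorname{tr}_{\eta_k}\chi$ such that $g_k\to\lambda$ in $\mathrm L^1(M)$.*

*Proof.* Fix a smooth positive volume form $dV$. By (T1), the set
$$\mathcal C=\{g\in \mathrm L^1:\ g\ge\operatorname{tr}_\eta\chi\text{ for some Kähler form }\eta\in\gamma\}$$
is convex. Suppose that the constant $\lambda$ is not in its closure. Hahn–Banach gives $f\in \mathrm L^\infty$ with
$$\inf_{g\in\mathcal C}\int fg\,dV>\lambda\int f\,dV.\tag{3.1}$$
Since $\mathcal C$ is stable under adding nonnegative functions, $f\ge0$. Normalize so that $\int f\,dV=1$.

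Choose smooth $f_k>0$ of integral $1$ with $f_k\to f$ in $\mathrm L^1$. Yau's theorem gives Kähler forms $\xi_k\in\gamma$ with $\xi_k^m=\gamma^m f_k\,dV$. Then
$$\int f_k\operatorname{tr}_{\xi_k}\chi\,dV=\lambda.$$
Fix a Kähler form $\xi\in\gamma$ and $0<s<1$. The function $G_k=\operatorname{tr}_{(1-s)\xi_k+s\xi}\chi$ lies in $\mathcal C$. It is bounded above by both $(1-s)^{-1}\operatorname{tr}_{\xi_k}\chi$ and $s^{-1}\operatorname{tr}_\xi\chi$. Hence
$$\int fG_k\,dV\le\frac{\lambda}{1-s}+\frac{\max_M\operatorname{tr}_\xi\chi}{s}\,\|f-f_k\|_{\mathrm L^1}.$$
Letting $k\to\infty$ and then $s\to0$ contradicts (3.1). ∎

## 4. Smoothing

Choose finitely many charts $z_i$ on $M$, indexed by $i\ge1$, whose images contain the closed ball of radius $3$ and whose unit balls cover $M$. Put $B_i=\{|z_i|<2\}$. Fix a smooth radial probability density supported in the unit ball of $\mathbb C^m$. For a function or current $T$ and $0<r\le1$, let $T_{i,r}$ be its coefficientwise mollification at scale $r$ in the chart $z_i$. It is smooth near $\overline B_i$.

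**Lemma 2.** *Let $\psi$ be quasi-psh on $M$, and write $\nu=\nu(\psi,\cdot)$. There is a constant $C_0$ such that the following hold for every $\varepsilon>0$.*

*(a) As $r\to0$, the function $\psi_{i,r}-\varepsilon\log r$ tends to $+\infty$ uniformly on compact subsets of $\overline B_i\cap\{\nu<\varepsilon\}$, and to $-\infty$ uniformly on $\overline B_i\cap\{\nu\ge2\varepsilon\}$.*

*(b) For all small $r$ and all $x\in\overline B_i\cap\overline B_j$,*
$$\psi_{i,r}(x)\ge2\varepsilon\log r\quad\Longrightarrow\quad\psi_{j,r}(x)\ge\psi_{i,r}(x)-C_0\varepsilon.$$

*Proof.* Work in the chart $z_i$. Add a smooth function to $\psi$ to obtain a negative psh function $h$ near $\{|z_i|\le3\}$.

(a) By (P1), the continuous functions $q_r=(h_{i,r}-h_{i,1})/\log r$ decrease to $\nu$ as $r\downarrow0$. Uniformly on $\overline B_i$,
$$\psi_{i,r}-\varepsilon\log r=(q_r-\varepsilon)\log r+O(1).$$
On a compact subset of $\{\nu<\varepsilon\}$, monotonicity and compactness give $q_r\le\varepsilon'$ for some $\varepsilon'<\varepsilon$ and all small $r$. On $\{\nu\ge2\varepsilon\}$ we have $q_r\ge2\varepsilon$. Both claims follow.

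(b) In the chart $z_i$, the value $h_{j,r}(x)$ is the average of $h$ against a probability density bounded by $Kr^{-2m}$ and supported in $B(x,Kr)$. Here $K\ge1$ depends only on the charts and the mollifier.

Let $H(s)=\max_{\overline B(x,s)}h$. For small $r$, the hypothesis gives $H(r)\ge h_{i,r}(x)\ge3\varepsilon\log r$. Since $H(1)\le0$, convexity in $\log s$ gives
$$H(3Kr)-H(r)\le\frac{\log(3K)}{|\log r|}\bigl(H(1)-H(r)\bigr)\le3\varepsilon\log(3K).$$
Choose $y\in\overline B(x,r)$ with $h(y)=H(r)$. Then $B(x,Kr)\subset B(y,2Kr)\subset B(x,3Kr)$. Using $h_{i,r}(x)\le H(3Kr)$ and the sub-mean inequality at $y$, we get
$$h_{i,r}(x)-h_{j,r}(x)\le Kr^{-2m}\int_{B(y,2Kr)}\bigl(H(3Kr)-h\bigr)\le C\bigl(H(3Kr)-H(r)\bigr),$$
where $C$ depends only on $K$ and $m$. Replacing $h$ by $\psi$ changes the left side by $O(r)$. This proves (b). ∎

**Lemma 3.** *Let $\theta$ and $\chi\ge0$ be smooth closed real $(1,1)$-forms on $M$, and let $E\subsetneq M$ be analytic. Suppose that $L$ is big and nef, $[\theta]-L$ is pseudoeffective, and $\mu(L,[\chi])<c$.*

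*Then there is an analytic set $W$, with $E\subset W\subsetneq M$, that has the following property. If $v\in C^\infty(M)$ is good on $U\setminus E$ for some open $U\supset W$, then some $u\in C^\infty(M)$ is good on $M\setminus E$ and equals $v$ near $E$.*

*Proof.* **Step 1: a singular potential.** Choose a Kähler form $\kappa$ with $L-3[\kappa]$ pseudoeffective. Fix $t>0$ so small that the Kähler class $\gamma=(1-t)L+t[\kappa]$ and the Kähler form $\chi'=\chi+t\kappa$ satisfy
$$\lambda:=\mu(\gamma,[\chi'])<c.$$
Take $\eta_k,g_k$ from Lemma 1 for $(\gamma,\chi')$. The $\eta_k$ have fixed mass, so we may assume that they converge weakly to a closed positive current $S\in\gamma$.

The class
$$[\theta]-\gamma-2t[\kappa]=([\theta]-L)+t(L-3[\kappa])$$
is pseudoeffective. So there is a quasi-psh $\psi_0$ with $\theta+dd^c\psi_0\ge S+2t\kappa$. Put $\psi=\psi_0+s\phi$, with $\phi$ from (P2) and $s>0$ small. Then
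$$\theta+dd^c\psi\ge S+t\kappa,\qquad \nu(\psi,\cdot)\ge s\ \text{ on }E.$$

Fix $\delta>0$ with $\delta\,dd^c|z_i|^2<t\kappa$ on every $\overline B_i$. Then fix $\varepsilon>0$ with $2\varepsilon\le s$ and $C_0\varepsilon\le\delta$. Set
$$W=\{\nu(\psi,\cdot)\ge\varepsilon\}.$$
This set contains $E$, and it is a proper analytic subset by Siu's theorem.

**Step 2: good local functions.** We claim that, for all small $r$,
$$u_i=\psi_{i,r}-\varepsilon\log r-\delta|z_i|^2$$
is good on $\overline B_i$. Since $\theta_{i,r}\to\theta$ and $\kappa_{i,r}\to\kappa$ uniformly, for small $r$ we have
$$\theta+dd^cu_i\ge S_{i,r}+(\theta-\theta_{i,r})+t\kappa_{i,r}-\delta\,dd^c|z_i|^2>S_{i,r}.$$
For small $r$ we also have $\chi(x)\le\chi'(y)$, as matrices, whenever $x\in\overline B_i$ and $|y-x|\le r$.

Fix such an $r$ and a point $x\in\overline B_i$. For large $k$, weak convergence gives $\theta+dd^cu_i>(\eta_k)_{i,r}>0$ at $x$. By (T1) and Jensen's inequality, at $x$,
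$$\operatorname{tr}_{\theta+dd^cu_i}\chi\le\operatorname{tr}_{(\eta_k)_{i,r}}\chi\le(\operatorname{tr}_{\eta_k}\chi')_{i,r}\le(g_k)_{i,r}.$$
The right side tends to $\lambda<c$ as $k\to\infty$. This proves the claim.

**Step 3: gluing.** Let $v$ and $U$ be given. By Lemma 2(a), for small $r$ and all $i\ge1$,
$$u_i>v+\delta\ \text{ on }\overline B_i\setminus U,\qquad u_i<v-\delta\ \text{ on }\overline B_i\cap E.\tag{4.1}$$
We may also assume $\varepsilon\log r<\min v-\delta$. Put $B_0=U$ and $u_0=v$, and define
$$u(x)=\max\nolimits_\delta\bigl(u_i(x):\ i\ge0,\ x\in B_i\bigr).$$
By (P3), $u$ is smooth provided that each $x\in\partial B_i$ lies in some $B_j$ with $u_j(x)>u_i(x)+\delta$. There are three cases.

- If $i=0$, this follows from (4.1).
- If $i\ge1$ and $\psi_{i,r}(x)\ge2\varepsilon\log r$, choose $j$ with $|z_j(x)|<1$. Lemma 2(b) gives $u_j(x)-u_i(x)\ge3\delta-C_0\varepsilon>\delta$.
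- If $i\ge1$ and $\psi_{i,r}(x)<2\varepsilon\log r$, then $u_i(x)<\varepsilon\log r<v(x)-\delta$. By (4.1), $x\in U$, so $j=0$ works.

Off $E$, the function $u$ is locally a regularized maximum of good functions, so it is good. The second inequality in (4.1) shows that $u=v$ near $E$. ∎

## 5. Proof of part (1)

Suppose that $(\alpha,\beta)$ is semistable. Let $L$ be big and nef on a Kähler modification $\pi:Y\to X$, with $\pi^*\alpha-L$ pseudoeffective. Assume for contradiction that $\mu(L,\pi^*\beta)<\mu$.

Replace $\beta$ by $\beta+s\alpha$, with $s>0$ small enough to preserve this strict inequality. This increases $\mu$ by $sn$ and each $\mu_Z$ by $s\dim Z$. Now $\mu_Z\le\mu-s$ for all proper $Z$. Fix $c$ with
$$\max\{\mu(L,\pi^*\beta),\,\mu-s\}<c<\mu.$$
Then the following holds.

> $(*)$ Every irreducible analytic $Z\subseteq X$ of positive dimension has a modification $p:M\to Z$ from a compact Kähler manifold, and a big and nef class $L_Z$ on $M$, such that $p^*\alpha-L_Z$ is pseudoeffective and $\mu(L_Z,p^*\beta)<c$.

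For $Z\ne X$, take a resolution and $L_Z=p^*\alpha$. For $Z=X$, take $\pi$ and $L$.

Fix Kähler forms $\omega\in\alpha$ and $\chi\in\beta$.

**Claim.** *For every analytic set $V\subseteq X$, some function in $C^\infty(X)$ is good for $(\omega,\chi)$ at every point of $V$, and hence near $V$.*

For $V=X$, the Claim gives a Kähler form $\eta\in\alpha$ with $\operatorname{tr}_\eta\chi<c$ everywhere. Integrating against $\eta^n$ gives $\mu<c$, a contradiction. So it remains to prove the Claim.

*Proof of the Claim.* Let $\rho=\sum_j\tau_j\sum_l|f_{jl}|^2$, where $(\tau_j)$ is a finite partition of unity on $X$ and the $f_{jl}$ generate the reduced ideal of $V$ near $\operatorname{supp}\tau_j$. At points of $V$,
$$dd^c\rho=\sum_{j,l}\tau_j\,i\,\partial f_{jl}\wedge\overline{\partial f_{jl}}\ge0.$$
At a smooth point $x$ of $V$, this form has kernel $T_xV$.

We use induction on $m=\dim V$. If $V$ is finite, $A\rho$ works for large $A$.

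Let $m\ge1$. Let $Z_a$ be the $m$-dimensional components of $V$, and take $p_a:M_a\to Z_a$ from $(*)$. Choose an analytic set $\Sigma\subset V$ of dimension less than $m$ that contains $V_{\rm sing}$ and all other components of $V$, and such that each $p_a$ is an isomorphism over $Z_a\setminus\Sigma$.

Apply Lemma 3 on $M_a$ to the forms $(p_a^*\omega,p_a^*\chi)$ and the set $E_a=p_a^{-1}(\Sigma)$. This gives proper analytic subsets $W_a\subset M_a$. By Remmert's proper mapping theorem,
$$V'=\Sigma\cup\bigcup_a p_a(W_a)$$
is analytic of dimension less than $m$. By induction, some $v\in C^\infty(X)$ is good near $V'$.

By (T2), $v\circ p_a$ is good near $W_a$, away from $E_a$. Lemma 3 therefore gives $u_a\in C^\infty(M_a)$ that is good off $E_a$ and equals $v\circ p_a$ near $E_a$.

The differences $u_a-v\circ p_a$ define a smooth compactly supported function on $V\setminus\Sigma$, which is a closed submanifold of $X\setminus\Sigma$. Extend this function to $f\in C_c^\infty(X\setminus\Sigma)$, and put
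$$w_A=v+f+A\rho\qquad(A\ge0).$$
At points of $\Sigma$, the function $w_A$ is good for every $A$, by (T1). On $V\setminus\Sigma$, the function $v+f$ is given by the good functions $u_a$. So by (T3), at each point of $V\setminus\Sigma$ the function $w_A$ is good for large $A$.

The sets $\{x\in V: w_A\text{ is good at }x\}$ are thus open in $V$, increase with $A$, and cover $V$. By compactness, one of them equals $V$. This proves the Claim and part (1). ∎

## 6. Proof of part (2)

Let $Z$ be irreducible of dimension $1\le m<n$, with $\mu_Z>\mu$. Resolve $Z$ by Hironaka's theorem, then blow up its smooth strict transform. If that transform is a divisor, the last blow-up is the identity and we count the transform as its exceptional divisor.

As recalled in §2, this gives $\pi:Y\to X$ and an effective $\mathbb R$-divisor $F$ with $\pi(\operatorname{Supp}F)=Z$, such that $\pi^*\alpha-[F]$ contains a Kähler form $\kappa$. For $0<t\le1$,
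$$L_t=\pi^*\alpha-t[F]=(1-t)\pi^*\alpha+t[\kappa]$$
is a Kähler test class.

Put $k=n-1-m$. A product of more than $m$ forms of type $(1,1)$ pulled back from $X$ vanishes on $F$, because $\pi$ has rank at most $m$ on each component of $F$. For a product $\Gamma$ of exactly $m$ closed $(1,1)$-forms on $X$,
$$\int_F\kappa^k\wedge\pi^*\Gamma=e\int_Z\Gamma,$$
with $e>0$ independent of $\Gamma$. Indeed, $\pi_*([F]\wedge\kappa^k)$ is a closed positive current of bidimension $(m,m)$ supported on $Z$, so it equals $e[Z]$ by the support theorem [D, III.2]. It is nonzero because a component of $F$ maps onto $Z$.

Let $Q(t)=\mu L_t^n-nL_t^{n-1}\cdot\pi^*\beta$, so that $Q(0)=0$. Expanding binomially and using $(n-1)\binom{n-2}{m-1}=m\binom{n-1}{m}$, we get
$$
\begin{aligned}
Q'(t)&=n\,F\cdot\bigl((n-1)L_t^{n-2}\cdot\pi^*\beta-\mu L_t^{n-1}\bigr)\\
&=ne\binom{n-1}{m}(\alpha^m\cdot Z)(\mu_Z-\mu)\,t^k+O(t^{k+1}).
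\end{aligned}
$$
Hence $Q(t)>0$ for small $t>0$. This says that $\mu(L_t,\pi^*\beta)<\mu$, so $\zeta_{\min}<\mu$. ∎

## 7. Remark: a shortcut if the J-equation is granted

The proof is now complete. For comparison with [F] on equal terms, suppose we grant the existence theorem quoted there [C, So]: *if $\mu_Z<\mu$ for all proper $Z$, then for every Kähler form $\chi\in\beta$ there is a Kähler form $\omega\in\alpha$ with $\operatorname{tr}_\omega\chi=\mu$.* Then §§3–5 can be replaced by the following argument, in the spirit of [P].

By continuity, we may replace $\beta$ by $\beta+s\alpha$, and $L$ by $(1-t)L+t[\kappa]$, where $\kappa$ is Kähler and $L-[\kappa]$ is pseudoeffective. So assume that $\omega$ exists, $L$ is Kähler, and $\pi^*\alpha-L$ is pseudoeffective. Pull $\omega$ and $\chi$ back to $Y$, and put
$$\Phi=n\mu\,\omega^{n-1}-n(n-1)\,\omega^{n-2}\wedge\chi.$$
At a point where $\omega>0$, diagonalize a positive form $\eta$ with respect to $\omega$. Let $t_j$ be its eigenvalues and $a_j$ the diagonal entries of $\chi$. Then $\sum a_j=\mu$ and $\eta\wedge\Phi=(\sum a_jt_j)\,\omega^n$. Thus the closed form $\Phi$ is semipositive, and $t_j^{-1}+t_j\ge2$ gives
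$$2\mu\,\omega^n\le(\operatorname{tr}_\eta\chi)\,\omega^n+\eta\wedge\Phi.$$
Take a smooth positive volume form $dV\ge\omega^n$ of mass $\alpha^n+\varepsilon$. By Yau's theorem, choose $\eta\in L$ with $\eta^n$ proportional to $dV$. Integrating, and using $L\cdot[\Phi]\le\pi^*\alpha\cdot[\Phi]=\mu\alpha^n$, we obtain
$$2\mu\alpha^n\le\mu(L,\pi^*\beta)(\alpha^n+\varepsilon)+\mu\alpha^n.$$
Letting $\varepsilon\to0$ gives (1).

## References

- [BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010).
- [BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).
- [BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997).
- [C] G. Chen, *The J-equation and the supercritical deformed Hermitian–Yang–Mills equation*, Invent. Math. 225 (2021).
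- [D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.
- [DMS] V. Datar, R. Mete, J. Song, *Minimal slopes and bubbling for complex Hessian equations*, arXiv (2023).
- [DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).
- [F] X. Fu, *On the Datar–Mete–Song minimal slope conjecture*, arXiv (August 2026).
- [M] N. McCleerey, *Envelopes with prescribed singularities*, J. Geom. Anal. 30 (2020).
- [P] D. Popovici, *Sufficient bigness criterion for differences of two nef classes*, Math. Ann. 364 (2016).
- [Si] Y.-T. Siu, *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. 27 (1974).
- [So] J. Song, *Nakai–Moishezon criterions for complex Hessian equations*, arXiv (2020).
- [Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
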